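\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Overflat}{\mathrm{Over_{flat}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}

\title[Flat overrings and epimorphisms]{The structure of flat overrings and epimorphisms of quasi-excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
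\begin{abstract}
We show that every epimorphism from a quasi-excellent ring to a normal Noetherian domain is an epimorphism of finite type followed by a universal localization. In particular, each flat overring of a normal quasi-excellent domain is obtained by passing to an affine open subset and inverting a family of invertible ideals. We then classify the quasi-compact flat monomorphisms into any quasi-excellent scheme, and characterize the affine domains whose flat overrings are directed unions of finitely generated flat overrings.
\end{abstract}

\maketitle

\section{Introduction}
Flat overrings were introduced by Richman and Akiba as a generalization of quotient rings \cite{richman,akiba}, and soon became part of the theory of ring epimorphisms developed in Samuel's seminar and in Lazard's thesis \cite{samuel,lazard}. Two kinds of epimorphisms are well understood. The first are those of finite type, which can be recognized from their fibres \cite[17.2.6]{EGA4}; over a Noetherian ring, the flat ones among them are the open immersions. The second are the quotient rings and, more generally, the universal localizations of Cohn and Schofield \cite{schofield}, which invert sections of line bundles. A basic problem is to understand how far an arbitrary epimorphism is from these two kinds.

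It is known that all flat epimorphisms from a normal Noetherian domain are quotient rings when the class group is torsion \cite[IV, Proposition 4.5]{lazard}. Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria proved that they are universal localizations when the class group is torsion modulo the Picard group, and that this hypothesis is necessary already for excellent normal surfaces \cite[Theorem 1.3]{AMSTV}. For general rings there are homological descriptions, through local cohomology \cite[Theorem 1.2]{AMSTV} and silting theory \cite{stovicek}. The lack of a concrete description is felt also on the topological side: Spirito \cite{spirito} showed that the quotient rings of any domain, and the sublocalizations of any Noetherian domain, form spectral spaces, but left the case of flat overrings open.

In this paper, we show that for quasi-excellent rings and normal targets the two classical kinds account for everything. In Section \ref{sect:flat} we prove that \emph{every flat overring of a normal quasi-excellent domain is a universal localization of a finitely generated flat overring} (Theorem \ref{teor:flat}), with no restriction on dimension, characteristic, singularities or class group. In Section \ref{sect:epi} we drop the flatness of the map and the normality of the source: \emph{a homomorphism from a quasi-excellent ring to a normal Noetherian domain is an epimorphism if and only if it is an epimorphism of finite type followed by a universal localization} (Theorem \ref{teor:epi}). Quasi-excellence cannot be omitted, even for normal domains whose local rings are all excellent (Example \ref{ex:hochster}).

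We then remove normality altogether. In Section \ref{sect:mono} we determine which subsets of a quasi-excellent scheme are images of quasi-compact flat monomorphisms (Theorem \ref{teor:mono}); for instance, deleting an arbitrary family of divisors from a normal quasi-excellent scheme always leaves a scheme. In Section \ref{sect:limits} we show that flat epimorphisms are direct limits of open immersions whenever only finitely many primes split in the normalization (Theorem \ref{teor:limit}), and that for affine domains over a field this condition is also necessary (Theorem \ref{teor:affine}). It follows that the space of flat overrings is spectral for all these domains (Corollary \ref{cor:spectral}).

Our main tool is a finiteness property of divisors (Theorem \ref{teor:test}). It is close to the results on factorial loci of Bingener and Flenner \cite{BF}, who assume resolution of singularities, and of Boissi\`ere, Gabber and Serman \cite{BGS}, who treat varieties over an algebraically closed field; we prove the form we need by means of Gabber's weak local uniformization. We also use a version of Zariski's Main Theorem (Proposition \ref{prop:zmt}) that belongs to the circle of ideas of Ferrand \cite{ferrand7,ferrand}; we include a proof, but claim no priority for it.

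\section{Preliminaries}
All rings are commutative and unitary. We write $\V(I)$ for the closed subset of a spectrum defined by $I$, and $\D(I)$ for its complement.

\subsection{Epimorphisms}
We use the following facts from \cite{samuel} and \cite[Chapitre IV]{lazard}. A homomorphism $R\to T$ is an epimorphism if and only if $T\otimes_RT\to T$ is bijective. In this case $T\otimes_RM=M$ for every $T$-module $M$, and each fibre $T\otimes_R\kappa(P)$ is either $0$ or $\kappa(P)$. Epimorphisms are stable under base change, finite ones are surjective, and faithfully flat ones are bijective. If $R$ is Noetherian, the flat epimorphisms of finite type are those inducing an open immersion of spectra \cite[17.9.1]{EGA4}.

Let $X$ be a Noetherian scheme. We regard a subset $W\subseteq X$ that is closed by generizations as a locally ringed space, with the sheaf $\OO_X|_W$, and we call $W$ \emph{affine} if it is an affine scheme. If $W$ is a scheme, then $W\to X$ is a quasi-compact flat monomorphism. Conversely, a quasi-compact flat monomorphism $Y\to X$ identifies $Y$ with its image. Indeed, it is bijective on local rings; moreover, the closure of the image of a closed subset consists of the specializations of its points, so that $Y$ is homeomorphic to its image by injectivity and going-down.

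Thus the flat epimorphisms from a Noetherian ring $R$ correspond to the affine subsets of $\Spec(R)$. For a domain $D$, the nonempty affine subsets $W$ correspond to the flat overrings $T=\bigcap_{P\in W}D_P$, and for each prime $P$ either $T\subseteq D_P$ or $PT=T$ \cite{richman}.

Let $W\subseteq\Spec(R)$ be closed by generizations, with complement $Z$. By \cite[Theorem 1.2]{AMSTV}, $W$ is affine if and only if $H^i_Z(R)=0$ for all $i\geq2$, and in this case the minimal elements of $Z$ have height at most $1$.

\begin{lemma}\label{lemma:affine}
Let $R$ be a Noetherian ring, and let $W\subseteq\Spec(R)$ be closed by generizations.
\begin{enumerate}[(a)]
\item Any intersection of affine subsets of $\Spec(R)$ is affine.
\item $W$ is affine if and only if $W\cap\Spec(R_M)$ is affine for every maximal ideal $M$.
\item Let $R\to R'$ be finite and surjective on spectra. Then $W$ is affine if and only if its preimage $W'$ in $\Spec(R')$ is affine.
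\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the tensor product of the corresponding flat epimorphisms. Part (b) holds since local cohomology commutes with localization.

In (c), one implication is base change. Suppose that $W'$ is affine; by (b), we can assume that $R$ is local, and so of finite dimension. Let $Z$ be the complement of $W$. If $W$ is not affine, there is a largest $d\geq2$ such that the functor $H^d_Z$ is nonzero. This functor is right exact and commutes with direct limits, so there is a prime $P$ maximal with the property $H^d_Z(R/P)\neq0$. Let $P'$ be a prime of $R'$ over $P$. Since $H^d_Z(R')=0$, we have $H^d_Z(R'/P')=0$. There is a nonzero $R$-linear map $R'/P'\to R/P$, and $H^d_Z$ vanishes on its cokernel by the choice of $P$. Hence $H^d_Z(R/P)=0$, a contradiction.
\end{proof}

\subsection{Universal localizations}
Given a set $\Sigma$ of invertible ideals of a domain $B$, put
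\begin{equation*}
B_\Sigma:=\bigcup\{(I_1\cdots I_n)^{-1}\mid n\geq0,\ I_1,\ldots,I_n\in\Sigma\}.
\end{equation*}
This is the \emph{universal localization} of $B$ at the inclusions $I\to B$, for $I\in\Sigma$ (see \cite{schofield,AMSTV}). It is the flat overring of $B$ with spectrum $\bigcap_{I\in\Sigma}\D(I)$. It is the directed union of the overrings given by the finite subsets of $\Sigma$, whose spectra are affine open subsets of $\Spec(B)$.

\subsection{Quasi-excellent rings}
A Noetherian ring is \emph{quasi-excellent} if its formal fibres are geometrically regular and its algebras of finite type have open regular locus. This property passes to localizations, algebras of finite type and henselizations. The integral closure of a quasi-excellent domain in a finite extension of its quotient field is a finite module, and the completion of a normal quasi-excellent local domain is a normal domain. See \cite[Expos\'e I]{ILO}. Quasi-excellent schemes are assumed to be Noetherian.

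We use Gabber's theorem in the following form; see \cite[VII, Th\'eor\`eme 1.1 and II, Th\'eor\`eme 3.2.1]{ILO}, or \cite[Section 3]{KS}.

\begin{teor}[Gabber]\label{teor:gabber}
Let $X$ be an integral quasi-excellent scheme. There are a proper, surjective, generically finite morphism $\pi\colon Y\to X$ with $Y$ integral, a finite open cover $\{Y_i\}$ of $Y$, and $X$-morphisms $\phi_i\colon Y_i\to X_i$, where each $X_i$ is regular, integral and of finite type over $X$.
\end{teor}

Passing to the normalization, we can suppose that $Y$ is normal.

\section{Divisors}\label{sect:div}
If $Y$ is a scheme over a ring $R$ and $P\in\Spec(R)$, we set $Y_P:=Y\times_R\Spec(R_P)$. We start from a uniform version of the Mittag-Leffler property in the theorem on formal functions.

\begin{lemma}\label{lemma:ML}
Let $J$ be an ideal of a Noetherian ring $R$, let $Y$ be proper over $R$, let $\II:=J\OO_Y$, and let $\FF$ be a coherent sheaf on $Y$. There is a $c\geq1$ such that, for all $m\geq2c$, the modules $H^0(\FF)$ and $H^0(\FF/\II^m\FF)$ have the same image in $H^0(\FF/\II^{m-c}\FF)$.
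\end{lemma}
\begin{proof}
For each $i$, the module $\bigoplus_mH^i(\II^m\FF)$ is finitely generated over the Rees algebra $\bigoplus_mJ^mt^m$ \cite[3.3.2]{EGA3}. Let $K_m$ be the kernel of $H^1(\II^m\FF)\to H^1(\FF)$, which is also the cokernel of $H^0(\FF)\to H^0(\FF/\II^m\FF)$. The submodule $\bigoplus_mK_m$ is generated in degrees at most $c$, for some $c\geq1$. For $m\geq2c$, the module $K_m$ is thus generated by the elements $(abt^{m-c})k$, with $a\in J^{m-2c}$, $b\in J^c$ and $k\in K_c$. The image of such an element in $K_{m-c}$ is $(at^{m-2c})(bk)$, which is zero since $J^cK_c=0$. Hence $K_m\to K_{m-c}$ is the zero map.
\end{proof}

\begin{prop}\label{prop:pic}
Let $R$ be a Noetherian ring, $Y$ a proper $R$-scheme and $J$ a prime ideal. There are $f\in R\setminus J$ and $N\geq1$ such that, for every $P\in\V(J)\cap\D(f)$, the kernel of $\Pic(Y_P)\to\Pic(Y_J)$ is killed by $N$.
\end{prop}
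\begin{proof}
By \emph{shrinking} we mean inverting an element of $R\setminus J$; we may do so finitely many times. Throughout, $P$ is any prime containing $J$. Let $\II:=J\OO_Y$, and let $Y^{(m)}$ be the subscheme defined by $\II^m$. Let $c$ be given by Lemma \ref{lemma:ML} for $\OO_Y$; the same $c$ works over every localization of $R$. Put $m_0:=2c+1$ and $V:=Y^{(m_0)}$.

\medskip

\emph{Claim 1}: after shrinking, a line bundle $\LL$ on $Y_P$ that is trivial on $Y_J$ and on $V_P$ is trivial.

\smallskip

For $m\geq m_0$, let $G_m:=H^1(\II^m/\II^{m+1})$, let
\begin{equation*}
\delta_m\colon H^0(\II^{m-c}/\II^m)\longrightarrow G_m
\end{equation*}
be the connecting map, and let $C_m$ be its cokernel. The module $\bigoplus G_m$ is finitely generated over $\bigoplus J^m/J^{m+1}$, by \cite[3.3.2]{EGA3} and the long exact sequence of cohomology, and the images of the $\delta_m$ form a graded submodule. By generic freeness, after shrinking $\bigoplus C_m$ is free over $R/J$. Hence all the maps $(C_m)_P\to(C_m)_J$ are injective.

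There is an exact sequence
\begin{equation*}
H^0(Y^{(m)}_P,\OO^*)\xrightarrow{\ \partial\ }(G_m)_P\longrightarrow\Pic(Y^{(m+1)}_P)\longrightarrow\Pic(Y^{(m)}_P).
\end{equation*}
We check that $\partial$ and $(\delta_m)_P$ have the same image. Since $2(m-c)\geq m+1$, the ideal $\II^{m-c}/\II^{m+1}$ has square zero, and so $\partial(1+v)=\delta_m(v)$ for $v\in H^0(\II^{m-c}/\II^m)_P$. If $u$ is any unit on $Y^{(m)}_P$, there is a $w\in H^0(Y_P,\OO)$ congruent to $u$ modulo $\II^{m-c}$. This $w$ has no zero on the closed fibre, so it is a unit by properness. Then $\partial(u)=\partial(u/w)$, and $u/w$ has the form $1+v$.

Thus the kernel of $\Pic(Y^{(m+1)}_P)\to\Pic(Y^{(m)}_P)$ is $(C_m)_P$, and it injects into the corresponding kernel for $J$. By induction, $\LL$ is trivial on every $Y^{(m)}_P$. By Lemma \ref{lemma:ML}, applied to $\LL$ over $R_P$, some global section of $\LL$ has no zero on the closed fibre. By properness, it trivializes $\LL$.

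\medskip

Let now $V_0:=V_{\mathrm{red}}$, which is a proper scheme over the domain $R/J$.

\medskip

\emph{Claim 2}: after shrinking, $\Pic((V_0)_P)\to\Pic((V_0)_J)$ is injective.

\smallskip

The fppf Picard functor of a proper scheme over an integral Noetherian base is represented, over a nonempty open subset of the base, by a disjoint union of quasi-projective schemes (\cite[XII, Corollaire 1.2]{SGA6}; see also \cite[Theorem 4.18.2]{kleiman}). So we can suppose that the one of $V_0$ over $R/J$ is a separated scheme. A line bundle $\LL$ in the kernel defines a point of this scheme with values in the domain $(R/J)_P$, which is generically zero, and hence zero. Therefore $\LL$ becomes trivial after a faithfully flat extension of $(R/J)_P$. By flat base change and descent, $H^0(\LL)$ generates $\LL$ and is an invertible module over $H^0((V_0)_P,\OO)$. This ring is semilocal, so $\LL$ is trivial.

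\medskip

\emph{Claim 3}: after shrinking, there is an $N$ that kills every element of $\Pic(V_P)$ that is trivial on $(V_0)_P$ and on $V_J$.

\smallskip

Let $\NN$ be the nilradical of $\OO_V$, say with $\NN^e=0$. The kernel of $\Pic(V_P)\to\Pic((V_0)_P)$ is filtered by subquotients of the $R/J$-modules $H^1(\NN^k/\NN^{k+1})_P$, for $1\leq k<e$. If $R/J$ has characteristic $p>0$, we can take $N=p^e$.

Suppose that $R/J$ has characteristic $0$. The ring $A:=H^0(V_0,\OO)$ is reduced and finite over $R/J$. After shrinking, $A$ is \'etale over $R/J$, the integer $e!$ is invertible in $R$, and $H^1(\NN)$, which is killed by a power of $J$, has no associated primes other than $J$. Lift $A$ to an \'etale $R/J^{m_0}$-algebra $A'$. The morphism $V_0\to\Spec(A')$ extends to $V$, and so $H^0(V,\OO)\to A$ is surjective. Its kernel is nilpotent, so all units of $A_P$ lift. Therefore the kernel of $\Pic(V_P)\to\Pic((V_0)_P)$ is $H^1(V_P,1+\NN)$, which the truncated logarithm identifies with $H^1(\NN)_P$. The same holds for $J$, and $H^1(\NN)_P\to H^1(\NN)_J$ is injective. So we can take $N=1$.

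\medskip

Finally, let $\LL\in\Pic(Y_P)$ be trivial on $Y_J$. By Claims 2 and 3, $\LL^N$ is trivial on $V_P$; by Claim 1, it is trivial.
\end{proof}

\begin{teor}\label{teor:test}
Let $D$ be a normal quasi-excellent domain. There are a finite set $\Xi\subseteq\Spec(D)$ and an integer $N\geq1$ with the following property. If $Q\subseteq P$ are primes, $Q$ has height $1$, and no $J\in\Xi$ satisfies $Q\subseteq J\subseteq P$, then $Q^{(N)}D_P$ is principal.
\end{teor}
\begin{proof}
Let $X:=\Spec(D)$, and let $X^\circ$ be its regular locus, an open set containing all primes of height $1$. Take $\pi\colon Y\to X$ and $\phi_i\colon Y_i\to X_i$ as in Theorem \ref{teor:gabber}, with $Y$ normal and all $Y_i$ nonempty. Let $d$ be the degree of $\pi$.

The sets $\V(J)\cap\D(f)$ given by Proposition \ref{prop:pic} cover $X$ and are open in the constructible topology, which is compact. Hence there are a finite set $\Xi_0$ and an integer $N_0$ such that every prime $P$ contains a $J\in\Xi_0$ for which $N_0$ kills the kernel of $\Pic(Y_P)\to\Pic(Y_J)$. Moreover, only finitely many points of codimension $1$ of $Y$ lie in the proper closed subset $\pi^{-1}(X\setminus X^\circ)$; let $\Xi_1$ be the set of their images. We show that $\Xi:=\Xi_0\cup\Xi_1$ and $N:=dN_0$ work.

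Let $Q\subseteq P$ be as in the statement, and let $E:=\V(Q)$. The divisor $E$ is Cartier on $X^\circ$. Pull it back to the preimage of $X^\circ$ in $X_i$, and let $E_i$ be the closure in $X_i$ of the resulting Weil divisor. Since $X_i$ is regular, $E_i$ is Cartier, and its support lies over $E$. The generic point of $Y_i$ lies over that of $X$, so $\phi_i^*E_i$ is a well-defined Cartier divisor on $Y_i$, again supported over $E$.

These divisors all coincide with $\pi^*E$ over $X^\circ$. A point of codimension $1$ of $Y_P$ that does not lie over $X^\circ$ lies over an element of $\Xi_1$ contained in $P$. This element is not in $E$, so none of the $\phi_i^*E_i$ passes through the point. As $Y_P$ is normal, the $\phi_i^*E_i$ glue to a Cartier divisor $E'$ on $Y_P$.

Take $J\in\Xi_0$ associated to $P$ as above. Since $Q\nsubseteq J$, the divisor $E'$ does not meet $Y_J$. Hence $N_0E'$ is the divisor of a rational function $a$ on $Y_P$. Let $b$ be the norm of $a$ to the quotient field of $D$. If $Q'\subseteq P$ has height $1$ and $t$ is a uniformizer of $D_{Q'}$, then $a=ut^{N_0}$ if $Q'=Q$ and $a=u$ otherwise, where $u$ is a unit of $H^0(Y_{Q'},\OO)$. This ring is integral over $D_{Q'}$, so the norm of $u$ is a unit of $D_{Q'}$. Therefore the divisor of $b$ on $\Spec(D_P)$ is $dN_0E$, that is, $Q^{(N)}D_P=bD_P$.
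\end{proof}

We call the elements of $\Xi$ \emph{test primes}.

\begin{cor}\label{cor:cartier}
With the notation above, let $W\subseteq\Spec(D)$ be closed by generizations, and let $U$ be an open set disjoint from $\Xi\setminus W$. Then $Q^{(N)}$ is invertible on $U$ for every height-$1$ prime $Q\notin W$.
\end{cor}
\begin{proof}
A test prime $J$ contained in some $P\in U$ lies in $U$, and hence in $W$. Since $Q\notin W$, it follows that $Q\nsubseteq J$.
\end{proof}

\section{Flat overrings}\label{sect:flat}
Let $D$ be a normal quasi-excellent domain, and let $T$ be a \emph{sublocalization} of $D$, i.e., an intersection of localizations of $D$; every flat overring is of this form. Let $S$ be the set of height-$1$ primes $Q$ with $T\nsubseteq D_Q$. By normality, $T$ is the intersection of the $D_Q$, as $Q$ ranges among the height-$1$ primes outside $S$. For a finite set $F\subseteq S$, put
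\begin{equation*}
U_F:=\bigcap_{Q\in F}\D(Q),\qquad W:=\bigcap_{Q\in S}\D(Q).
\end{equation*}
Then $T=\bigcap_{P\in W}D_P$. Every open set containing $W$ contains some $U_F$, since its complement has finitely many generic points.

For each test prime outside $W$, choose an element of $S$ contained in it. Let $F_0$ be the set of these primes and $I$ their product, so that $U_{F_0}=\D(I)$. By Corollary \ref{cor:cartier}, $Q^{(N)}$ is invertible on $U_{F_0}$ for every $Q\in S$.

\begin{lemma}\label{lemma:UF}
If $f\in IT\cap D$, then $U_F\cap\D(f)$ is affine for every large enough finite set $F\subseteq S$.
\end{lemma}
\begin{proof}
Write $f=\sum a_it_i$, with $a_i\in I$ and $t_i\in T$. The $t_i$ have finitely many poles, all belonging to $S$; let $F$ contain them and $F_0$. Then the $t_i$ are regular on $U_F$, and so the $a_i$ generate the unit ideal in the ring of sections of $U_F\cap\D(f)$. Each $U_F\cap\D(a_if)$ is affine, being the complement of an effective Cartier divisor in the affine scheme $\D(a_if)\subseteq U_{F_0}$. By \cite[II, Exercise 2.17]{hartshorne}, $U_F\cap\D(f)$ is affine.
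\end{proof}

\begin{teor}\label{teor:flat}
Let $D$ be a normal quasi-excellent domain and $T$ an overring of $D$. The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is flat over $D$;
\item $T=B_\Sigma$, where $B$ is a finitely generated flat overring of $D$ and $\Sigma$ is a set of invertible ideals of $B$.
\end{enumerate}
In this case, $\Spec(B)$ can be taken inside any given open neighbourhood of $\Spec(T)$ in $\Spec(D)$.
\end{teor}
\begin{proof}
The implication (ii $\Longrightarrow$ i) is clear. If $T$ is flat, then $QT=T$ for every $Q\in S$, and so $IT=T$. By Lemma \ref{lemma:UF}, $U_F=\Spec(B)$ is affine for every large enough $F\supseteq F_0$, and $B$ is a finitely generated flat overring. The ideals $Q^{(N)}B$, for $Q\in S$, are invertible; let $\Sigma$ be the set of these ideals. Then $B_\Sigma$ is a flat overring of $D$ with spectrum $W$, so $B_\Sigma=\bigcap_{P\in W}D_P=T$. The last claim follows by enlarging $F$.
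\end{proof}

The same lemma shows that the flatness of a sublocalization is decided by a bounded number of primes.

\begin{prop}
Let $D$ be a normal quasi-excellent domain. There is an integer $n$ such that, for every sublocalization $T$, some product $I$ of at most $n$ height-$1$ primes satisfies
\begin{equation*}
\{P\in\Spec(D)\mid TD_P\text{ is flat over }D_P\}=\D(IT\cap D).
\end{equation*}
In particular, this set is open, and $T$ is flat if and only if $IT=T$.
\end{prop}
\begin{proof}
Take $n=|\Xi|$, and let $I$ be as above. If $0\neq f\in IT\cap D$, then $W\cap\D(f)$ is affine by Lemmas \ref{lemma:UF} and \ref{lemma:affine}(a). The corresponding flat overring is the intersection of the $D_Q$ with $Q$ of height $1$, $Q\notin S$ and $f\notin Q$, and this is $T[1/f]$. Conversely, if $TD_P$ is flat over $D_P$, then $QTD_P=TD_P$ for all $Q\in S$. Hence $ITD_P=TD_P$, that is, $IT\cap D\nsubseteq P$.
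\end{proof}

De Jong and Olander proved that weakly \'etale algebras over an excellent regular domain containing a field are direct limits of \'etale algebras \cite[Theorem 3]{dJO}. For generically finite domains, normality of the base is enough.

\begin{cor}
Let $D$ be a normal quasi-excellent domain, and let $T$ be a domain, weakly \'etale over $D$, whose quotient field $L$ is finite over that of $D$. Then $T$ is a direct limit of \'etale $D$-algebras.
\end{cor}
\begin{proof}
By \cite[Tag 092W]{stacks}, $T$ contains the integral closure $D'$ of $D$ in $L$. By \cite[Lemma 16]{dJO}, $\Spec(T)$ maps into the open set $U\subseteq\Spec(D')$ where $D\to D'$ is \'etale. A morphism between weakly \'etale $D$-schemes is flat, so $T$ is a flat overring of $D'$. Now apply Theorem \ref{teor:flat} to $D'$, with $\Spec(B)\subseteq U$.
\end{proof}

\begin{ex}\label{ex:hochster}
Theorem \ref{teor:flat} can fail for a normal Noetherian domain whose local rings are excellent.

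Let $k$ be a field and, for $n\geq1$, let $A_n:=k[a_n,b_n,c_n,d_n]/(a_nd_n-b_nc_n)$. Let $M_n$ be the ideal $(a_n,b_n,c_n,d_n)$ of $\bigotimes_mA_m$, and let $D$ be the localization of this ring at the complement of $\bigcup_nM_n$. By a construction of Hochster \cite[Proposition 1]{hochster-loci}, $D$ is a Noetherian domain with maximal ideals $M_nD$, and $D_{M_n}$ is the local ring at the vertex of $K_n\otimes_kA_n$, where $K_n$ is the quotient field of $\bigotimes_{m\neq n}A_m$. In particular, $D$ is normal.

Put $s_n:=b_n/d_n$, $t_n:=c_n/d_n$ and $s_0:=0$, so that $A_n[1/d_n]=k[s_n,t_n,d_n^{\pm1}]$. For $n\geq0$, let $E_n$ be the prime divisor obtained as the closure of the locus $s_n=t_{n+1}$ in this chart. The only ones passing through $M_n$ are $E_{n-1}$ and $E_n$. Setting $\mu:=s_{n-1}$ and $\lambda:=t_{n+1}$, which lie in $K_n$, they are given in $D_{M_n}$ by
\begin{equation*}
(a_n-\mu b_n,\ c_n-\mu d_n)\qquad\text{and}\qquad(a_n-\lambda c_n,\ b_n-\lambda d_n).
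\end{equation*}
Their union is the zero set of $a_n-\mu b_n-\lambda c_n+\lambda\mu d_n$. By Lemma \ref{lemma:affine}(b), the complement of $\bigcup_nE_n$ is the spectrum of a flat overring $T\neq D$.

Suppose that $B\subseteq T$ is a finitely generated flat overring different from $D$. The complement of $\Spec(B)$ is then a nonempty finite union of some $E_i$; let $E_{n-1}$ be the last one. In $\Spec(D_{M_n})$, the divisor $E_{n-1}$ meets the plane $\V(b_n,d_n)$ only at the closed point. Hence the affine scheme $\Spec(BD_{M_n})$ contains the punctured spectrum of a two-dimensional regular local ring as a closed subscheme, which is absurd. So $T$ is not even a union of finitely generated flat overrings.
\end{ex}

\section{Epimorphisms}\label{sect:epi}
To treat epimorphisms that are not flat, we first separate a finite part from a flat part.

\begin{lemma}\label{lemma:hensel}
Let $(R,\mm)$ be a henselian quasi-excellent local ring, and let $R\to T$ be a local epimorphism to a Noetherian local ring. Then $R\to T$ is surjective.
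\end{lemma}
\begin{proof}
If $R$ surjects onto the quotient of $T$ by each minimal prime, then $T$ is finite over $R$, and we are done. So we can suppose that $R\subseteq T$ are domains, necessarily with the same quotient field. The normalization of $R$ is finite and local, and its completion is a domain; hence $\widehat{R}$ is a domain.

Since $T/\mm T=R/\mm$, the map $\widehat{R}\to\widehat{T}$ is surjective; let $Q$ be its kernel, and put $T':=T\otimes_R\widehat{R}$. Then $T'/QT'=T\otimes_R\widehat{T}=\widehat{T}$. Thus $T'=\widehat{R}+QT'$, and by iteration $T'=\widehat{R}+Q^nT'$ for all $n$. Let $\qq$ be a minimal prime of $Q$. As $\widehat{T}$ is flat over $T$, we have $\qq\cap R=(0)$, so that $T'$ maps to $\widehat{R}_\qq$.

Let $a/b\in T$, with $a,b\in R$. By the above, $a\in b\widehat{R}+\qq^{(n)}$ for all $n$. The ideals $\qq^{(n)}$ have zero intersection, so by Chevalley's lemma each power of $\mm\widehat{R}$ contains one of them. Hence $a\in b\widehat{R}\cap R=bR$, and $T=R$.
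\end{proof}

\begin{prop}\label{prop:zmt}
Let $R\to T$ be an epimorphism, with $R$ quasi-excellent and $T$ Noetherian. There is a finite $R$-subalgebra $R'\subseteq T$ such that $R'\to T$ is a flat epimorphism. If $T$ is reduced, we can take as $R'$ the integral closure of $R$ in $T$.
\end{prop}
\begin{proof}
Suppose that $T$ is reduced. The residue fields of its minimal primes are residue fields of $R$, so the integral closure of $R$ in $T$ is finite, and we can replace $R$ by it. Let $\nn$ be a prime of $T$ and $P:=\nn\cap R$. It is enough to show that $R_P\to T\otimes_RR_P$ is bijective.

Let $H$ be the henselization of $R_P$, and let $T_1:=T\otimes_RH$. Integral closure commutes with \'etale base change and direct limits, so $H$ is an integrally closed subring of $T_1$. The ring $T_1$ has finitely many minimal primes, since it is flat over $T$ with finite fibres. Let $\nn_1$ be its prime over the maximal ideal of $H$. The ring $(T_1)_{\nn_1}$ has the same henselization as $T_\nn$, and so it is Noetherian. By Lemma \ref{lemma:hensel}, $H\to(T_1)_{\nn_1}$ is surjective.

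It follows that $\Spec((T_1)_{\nn_1})$ is closed in $\Spec(T_1)$. Being closed by generizations, it is also open, and so it is defined by a nonzero idempotent. This idempotent is integral over $H$, so it belongs to the local ring $H$ and equals $1$. Therefore $T_1=(T_1)_{\nn_1}=H$, and the claim follows by faithful flatness.

In general, let $N$ be the nilradical of $T$. Choose a finite $R$-subalgebra $R'\subseteq T$ that contains generators of $N$ and maps onto the integral closure of $R$ in $T/N$. Let $P$ be the contraction to $R'$ of a prime of $T$. By the reduced case, $T_P=R'_P+(N\cap R')T_P$. Since $N\cap R'$ is nilpotent, $T_P=R'_P$, and so $T$ is flat over $R'$.
\end{proof}

\begin{teor}\label{teor:epi}
Let $R$ be a quasi-excellent ring, $T$ a normal Noetherian domain and $\varphi\colon R\to T$ a homomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is an epimorphism;
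\item $\varphi$ factors as $R\to B\to B_\Sigma=T$, where $R\to B$ is an epimorphism of finite type, $B$ is a normal domain and $\Sigma$ is a set of invertible ideals of $B$.
\end{enumerate}
\end{teor}
\begin{proof}
The implication (ii $\Longrightarrow$ i) is clear. Suppose (i), and let $D$ be the integral closure of $R$ in $T$. By Proposition \ref{prop:zmt}, $D$ is finite over $R$ and $T$ is a flat overring of $D$; moreover, $D$ is normal because $T$ is. Let $W\subseteq\Spec(D)$ be the spectrum of $T$.

Let $\mathfrak{d}$ be the kernel of $D\otimes_RD\to D$, and let $\Omega\subseteq\Spec(D\otimes_RD)$ be its support, a closed set. The ring $T\otimes_RT$ is flat over $D\otimes_RD$, and the base change of $\mathfrak{d}$ to it is the kernel of $T\otimes_RT\to T\otimes_DT=T$, which is zero. Hence no point of $\Omega$ has both its projections in $W$.

For each of the finitely many generic points of $\Omega$, choose a projection outside $W$, and let $U\subseteq\Spec(D)$ be the complement of the closures of the chosen points. Then $U$ is an open neighbourhood of $W$, and $U\times_RU$ is disjoint from $\Omega$. This means that the diagonal of $U\to\Spec(R)$ is an isomorphism, i.e., that $U\to\Spec(R)$ is a monomorphism. By Theorem \ref{teor:flat}, $T=B_\Sigma$ for an affine open subset $\Spec(B)$ of $U$, and $R\to B$ is an epimorphism of finite type.
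\end{proof}

\section{Flat monomorphisms}\label{sect:mono}
Let $X$ be a quasi-excellent scheme, and let $\nu\colon\overline{X}\to X$ be the normalization of $X_{\mathrm{red}}$, a finite surjective morphism. Given $W\subseteq X$ closed by generizations, we set $Z:=\overline{X}\setminus\nu^{-1}(W)$. A point of $Z$ is \emph{maximal} if it has no proper generization in $Z$, and its \emph{codimension} is the dimension of its local ring in $\overline{X}$.

\begin{teor}\label{teor:mono}
With this notation, the following are equivalent:
\begin{enumerate}[(i)]
\item $W$ is a scheme, i.e., it is the image of a quasi-compact flat monomorphism;
\item $Z$ has only finitely many maximal points of codimension at least $2$;
\item there is a closed subset $C$ of $\overline{X}$ such that $Z$ is the union of $C$ and of a family of prime divisors, each of which has a multiple that is Cartier on $\overline{X}\setminus C$.
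\end{enumerate}
\end{teor}
\begin{proof}
(i $\Longrightarrow$ ii) Every point of $W$ has an affine open neighbourhood $V$ in $X$ such that $V\cap W$ is affine. Indeed, take an affine open neighbourhood $W'$ in $W$ that lies in an affine open subset $V_0$ of $X$, and let $V$ be a principal open subset of $V_0$, containing the point, with $V\cap W\subseteq W'$. By Lemma \ref{lemma:affine}(c), $\nu^{-1}(V\cap W)$ is affine, so the maximal points of $Z$ in $\nu^{-1}(V)$ have codimension at most $1$. Let $U$ be the union of these sets $V$. The remaining maximal points of $Z$ are generic points of the closed set $\overline{X}\setminus\nu^{-1}(U)\subseteq Z$, and so they are finite in number.

(ii $\Longrightarrow$ iii) Cover $\overline{X}$ by finitely many spectra of normal domains, and choose test primes for each of them. Let $C$ be the closure of the finite set formed by the test primes lying in $Z$ and by the maximal points of $Z$ of codimension different from $1$. Then $Z$ is the union of $C$ and of prime divisors, to which Corollary \ref{cor:cartier} applies on each chart.

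(iii $\Longrightarrow$ i) The open set $U:=X\setminus\nu(C)$ contains $W$. Let $V\subseteq U$ be an affine open subset. Then $\nu^{-1}(V\cap W)$ is an intersection of complements of effective Cartier divisors in the affine scheme $\nu^{-1}(V)$. By parts (a) and (c) of Lemma \ref{lemma:affine}, $V\cap W$ is affine. These sets form an open cover of $W$.
\end{proof}

\begin{cor}
The complement of an arbitrary union of prime divisors in a normal quasi-excellent scheme is a scheme.
\end{cor}

\section{Limits of open immersions}\label{sect:limits}
We say that a prime of a quasi-excellent ring $R$ \emph{splits} if more than one prime of the normalization of $R_{\mathrm{red}}$ lies over it. For example, no prime splits in a unibranch domain, and only finitely many do in a ring of dimension $1$. A subset of the normalization is \emph{saturated} if it is a union of fibres of $\nu$.

\begin{teor}\label{teor:limit}
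Let $R$ be a quasi-excellent ring in which only finitely many primes split. Then every affine subset of $\Spec(R)$ has a basis of affine open neighbourhoods. In particular, every flat epimorphism from $R$ is a direct limit of flat epimorphisms of finite type.
\end{teor}
\begin{proof}
Let $W$ be an affine subset of $X:=\Spec(R)$, and let $C\subseteq Z$ and the family of divisors be as in Theorem \ref{teor:mono}(iii). Enlarge $C$ by the closures of the finitely many points of $Z$ that lie over split primes. Then every set between $C$ and $Z$ is saturated.

For a finite subfamily $F$, let $C_F$ be the union of $C$ and of the divisors in $F$, and put $U_F:=X\setminus\nu(C_F)$. The $U_F$ form a basis of open neighbourhoods of $W$, and $\nu^{-1}(U_F)=\overline{X}\setminus C_F$. If $F\subseteq F'$, then $\overline{X}\setminus C_{F'}$ is the complement of an effective Cartier divisor in $\overline{X}\setminus C_F$; by Lemma \ref{lemma:affine}(c), $U_{F'}\to U_F$ is an affine morphism. The limit of this system of schemes is $W$.

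If a directed limit of quasi-compact and quasi-separated schemes with affine transition maps is affine, then so are all its terms from some point on \cite[Tag 01Z6]{stacks}. Hence $U_F$ is affine for large $F$, and the ring of $W$ is the direct limit of the rings of the $U_F$.
\end{proof}

Let $\Overflat(D)$ be the set of flat overrings of a domain $D$, with the Zariski topology; a subbasis is given by the sets $\{T\mid x\in T\}$, as $x$ ranges in the quotient field. The next result settles the spectrality problem of \cite[Section 6]{spirito} for, among others, all normal quasi-excellent domains.

\begin{cor}\label{cor:spectral}
Let $D$ be a quasi-excellent domain in which only finitely many primes split. Then $\Overflat(D)$ is a spectral space.
\end{cor}
\begin{proof}
Let $\Lambda$ be the set of finitely generated flat overrings of $D$; it is closed by composita. By Theorem \ref{teor:limit}, the open sets $\{T\mid B\subseteq T\}$, for $B\in\Lambda$, form a basis of $\Overflat(D)$. Hence $T\mapsto\{B\in\Lambda\mid B\subseteq T\}$ embeds $\Overflat(D)$ in $\{0,1\}^\Lambda$, a power of the Sierpi\'nski space. Since directed unions of flat overrings are flat, the image consists of the subsets of $\Lambda$ that contain $D$, are closed downwards, and are closed by composita. These conditions define a closed set of the constructible topology, which here is the product of the discrete topologies. Such a subspace of a spectral space is spectral \cite{hochster-spectral}.
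\end{proof}

The hypothesis on split primes is needed. Let $k$ be a field of characteristic $0$, and let $D:=k[y]+x(x-1)k[x,y]$, obtained from the plane by identifying $(0,y)$ with $(1,y)$. The union of the lines $y=x+n$, for $n\in\mathbb{Z}$, is saturated, but no nonempty finite subunion is. (Compare with the example in \cite[Tag 09AP]{stacks}.) We conclude by showing that, over a field, such a chain can be built whenever infinitely many primes split.

\begin{teor}\label{teor:affine}
Let $D$ be a finitely generated domain over a field $k$. The following are equivalent:
\begin{enumerate}[(i)]
\item every flat overring of $D$ is a directed union of finitely generated flat overrings;
\item only finitely many primes of $D$ split.
\end{enumerate}
\end{teor}
\begin{proof}
The implication (ii $\Longrightarrow$ i) is Theorem \ref{teor:limit}. Suppose that infinitely many primes split. Let $X:=\Spec(D)$, let $\nu\colon Y=\Spec(A)\to X$ be the normalization, and let $\Omega$ be the complement of the diagonal in $Y\times_XY$. The quasi-finite morphism $\Omega\to X$ has every split prime in its image, so $e:=\dim\Omega\geq1$.

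Choose $t_1,\ldots,t_{e-1}\in D$ that are algebraically independent on a component of $\Omega$ of dimension $e$, and invert all nonzero polynomials in them. Condition (i) passes to quotient rings, so it is enough to disprove it for the new ring. Replacing $k$ by $k(t_1,\ldots,t_{e-1})$, we can therefore suppose that $\dim\Omega=1$. Let $\Gamma\subseteq Y$ be the preimage of the closure of the image of $\Omega$. It is a saturated closed set of dimension $1$, outside which $\nu$ is injective. Since $\nu$ is birational, $\Gamma\neq Y$, and so $\dim Y\geq2$.

\medskip

\emph{Claim 1}: infinitely many maximal ideals of the new ring $D$ split.

\smallskip

Take a regular affine integral curve $C$ with a nonconstant morphism to $\Omega$, and let $p_1,p_2\colon C\to Y$ be the projections. They are different, so there is a $g\in A$ such that $g_1:=p_1^*g$ is nonzero and different from $g_2:=p_2^*g$. Suppose that the claim fails. Then the set $\Pi$ of places of $k(C)/k$ formed by those outside $C$, the zeros of $g_1-g_2$ and the points over split primes is finite. For $a\in D$, every zero $c$ of $g_1+a$ belongs to $\Pi$: otherwise $g+a$ would vanish at $p_1(c)$ but not at $p_2(c)$, and $c$ would lie over a split prime.

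Choose $a\in D$ nonconstant on $C$. Replacing $a$ by a suitable polynomial in $a$, we can suppose that $v(a)\neq0$ for all $v\in\Pi$. For large $m$, the order of $g_1+a^m$ at $v\in\Pi$ is $v(g_1)$ if $v(a)>0$, and $mv(a)$ if $v(a)<0$. The second case occurs, and there are no zeros or poles outside $\Pi$. Hence the divisor of $g_1+a^m$ has negative degree for large $m$, which is absurd.

\medskip

\emph{Claim 2}: if $\Phi\neq\emptyset$ and $\Psi$ are disjoint finite sets of closed points of $Y$, there is an $f\in A$ such that $\V(f)$ is irreducible, contains $\Phi$ and is disjoint from $\Psi$.

\smallskip

Let $Y'$ be a reduced irreducible component of $Y\times_k\overline{k}$, and let $\Phi',\Psi'\subseteq Y'$ be the preimages of $\Phi,\Psi$. Generators of the ideal of $\Phi'$, together with their products by the coordinate functions, define an immersion of $Y'\setminus\Phi'$ in a projective space. By Bertini's theorem \cite[Th\'eor\`eme 6.10]{jouanolou}, a general linear combination $f'$ of them has an irreducible zero set in $Y'\setminus\Phi'$, and it does not vanish on $\Psi'$. Since $\dim Y'\geq2$, the whole zero set of $f'$ is irreducible. The domain $A[f']$ is finite over $A$; let $f$ be the norm of $f'$. As $A$ is normal, $f\in A$ and $\V(f)$ is the image of the zero set of $f'$. So $f$ is as required.

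\medskip

Fix a finite saturated set $\Psi_0$ of closed points of $\Gamma$ that meets every component of $\Gamma$. We construct prime divisors $H_n=\V(f_n)$, for $n\geq1$, disjoint from $\Psi_0$. Given $H_1,\ldots,H_{n-1}$, the set $\Theta:=\Gamma\cap(H_1\cup\cdots\cup H_{n-1})$ is finite, and so is its saturation $\Theta'$, which is disjoint from $\Psi_0$. By Claim 1, there are distinct closed points $y_n,y_n'\notin\Theta'\cup\Psi_0$ with the same image in $X$. Let $f_n$ be given by Claim 2 for
\begin{equation*}
\Phi:=(\Theta'\setminus\Theta)\cup\{y_n\},\qquad\Psi:=\Psi_0\cup\Theta\cup\{y_n'\}.
\end{equation*}
By construction, $Z:=\bigcup_nH_n$ is saturated and the sets $H_n\cap\Gamma$ are pairwise disjoint. Moreover $y_n\in H_n$, while $y_n'$ lies on $H_{n+1}$ and on no other $H_m$.

The set $Y\setminus Z$ is the spectrum of $A[1/f_n\mid n\geq1]$. By Lemma \ref{lemma:affine}(c), $X\setminus\nu(Z)$ is the spectrum of a flat overring $T\neq D$. Suppose that $B\subseteq T$ is a finitely generated flat overring different from $D$. The complement of $\nu^{-1}(\Spec(B))$ is a nonempty saturated closed subset of $Y$, contained in $Z$ and of pure codimension $1$; so it is a finite union of some of the $H_n$. But if it contains $H_n$, then it contains $y_n'$, and hence $H_{n+1}$, which is impossible for a finite union. Therefore $D$ is the only finitely generated flat overring contained in $T$, and (i) fails.
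\end{proof}

\end{document}
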